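# Universal Bounds and Exact Asymptotics for a Large Number of Renewals in Equilibrium and Non-Equilibrium Renewal Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability $Q_t(N)$ of many renewals in a fixed time governs rare events in hopping transport. Its asymptotic form has been calculated for several families of sojourn time densities $\phi(\tau)$. We prove two-sided bounds that hold for every sojourn time distribution, every $N$ and every $t$. The probability of at least $N$ renewals lies between the Chernoff bounds for $N$ and $N+1$ renewals, the latter multiplied by the optimal constant $N^N/(N+1)^{N+1}$. We then prove that the saddle point formula, prefactor included, is asymptotically exact for every density that is monotone near zero and satisfies $\sqrt\tau\,\ln\phi(\tau)\to0$. This threshold is sharp. For generalized power series we obtain all the nonvanishing terms of the exponent in closed form, including terms absent from the formula now in use. Corresponding results are proved for the equilibrium process.

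## I. Introduction

Tracers in glassy and soft materials often have displacement distributions with nearly exponential tails, called Laplace tails [1,2]. In hopping models a large displacement is typically reached through many jumps. The tails therefore reflect the large-$N$ behavior of $Q_t(N)$, the probability of exactly $N$ renewals up to time $t$. Barkai and Burov [3] found this behavior for sojourn time densities $\phi(\tau)$ that are analytic at $\tau=0$.

Wang and Burov [4] extended the calculation to non-integer powers, cutoffs, essential singularities and equilibrium initial conditions. For $\phi(\tau)=C_\alpha\tau^\alpha+C_{\alpha+\gamma_1}\tau^{\alpha+\gamma_1}+\cdots$ their main result is

$$Q_t(N)\sim\frac{(At^a)^N}{\Gamma(aN+1)}\exp\left[c_1N\left(\frac{t}{aN}\right)^{\gamma_1}\right],\tag{1}$$

with $a=1+\alpha$, $A=C_\alpha\Gamma(a)$ and $c_1=C_{\alpha+\gamma_1}\Gamma(a+\gamma_1)/A$. Hamdi, Burov and Barkai [5] developed the saddle point description at finite $t$, and Zhou *et al.* [6] used Eq. (1) to obtain positional tails. These saddle point calculations are formal, and their explicit results assume a specific form of $\phi$.

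Rigorous results are found in the literature on sums of positive random variables. Jain and Pruitt [7] obtained logarithmic asymptotics of the lower tail for general distributions, and exact asymptotics under a stochastic compactness assumption. Uniform saddle point approximations are known for gamma-like and log-concave densities [8]. Rozovsky [9] treated distributions that vary slowly at zero or vanish there no faster than a power. The general converses to the Chernoff bound that we know of [10] require tail assumptions or further information on the moment generating function.

Our first result requires no assumption and no limit. It compares $Q_t(N)$ with

$$B_t(N)=\inf_{s\ge0}e^{st}\widehat\phi(s)^N\equiv e^{-NI(t/N)},\tag{2}$$

where $\widehat\phi(s)=\langle e^{-s\tau}\rangle$. We prove that the probability of at least $N$ renewals always lies between $B_t(N+1)/[e(N+1)]$ and $B_t(N)$. Our second result locates the sharp threshold up to which monotonicity of $\phi$ alone guarantees the saddle point prefactor. To our knowledge both results are new. For densities that vanish no faster than a power, the prefactor formula itself overlaps with Refs. [7–9].

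Section II introduces the ordinary process, and Sec. II A proves the universal bounds. Section II B treats monotone densities. Section II C completes Eq. (1) and covers cutoffs. Section II D deals with non-analytic densities and the sharpness of the threshold. The equilibrium process is the subject of Sec. III, and Sec. IV concludes.

## II. Ordinary Renewal Process

The sojourn times $\tau_1,\tau_2,\dots$ are positive, independent and identically distributed. Their distribution function is $F$, their mean is $\langle\tau\rangle\le\infty$, and $\tau_0\ge0$ is the smallest point of their support. No density is assumed until Sec. II B. With $t_N=\tau_1+\dots+\tau_N$ and $P_t(N)=\Pr(t_N\le t)$,

$$Q_t(N)=P_t(N)-P_t(N+1),\qquad P_t(N)\le B_t(N).\tag{3}$$

The second relation is the Chernoff bound. The function $I$ in Eq. (2) is nonnegative and nonincreasing. It diverges as $x\to0$, since $I(x)\ge-1-\ln\widehat\phi(1/x)$.

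We use Cramér's change of measure. Under $\Pr_s$, with expectation $E_s$, the sojourn times are independent with law $e^{-s\tau}dF(\tau)/\widehat\phi(s)$. Let $m(s)$ and $\sigma^2(s)$ be the mean and variance of this law. The mean decreases continuously from $\langle\tau\rangle$ to $\tau_0$. For $\tau_0<t/N<\langle\tau\rangle$, the infimum in Eq. (2) is attained at the saddle point $s>0$ defined by $Nm(s)=t$. Then, for any nonnegative function $G$ of $\tau_1,\dots,\tau_N$,

$$\langle G\rangle=B_t(N)\,E_s[e^WG],\qquad W=s(t_N-t),\qquad E_sW=0.\tag{4}$$

Reference [4] drops $P_t(N+1)$ from Eq. (3) and examines this step for the Lévy law. The step can be justified in general by Finner's inequality [11]. It states that $\langle\prod_if_i\rangle\le\prod_i\langle f_i^N\rangle^{1/N}$ for nonnegative functions $f_1,\dots,f_{N+1}$ of $N+1$ independent variables, if $f_i$ does not depend on the $i$th variable. Taking $f_i=\mathbf 1(t_{N+1}-\tau_i\le t)$ gives $P_t(N+1)\le P_t(N)^{1+1/N}$. Hence

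$$\left(1-e^{-I(t/N)}\right)P_t(N)\le Q_t(N)\le P_t(N),\tag{5}$$

and $Q_t(N)\sim P_t(N)$ as $N/t\to\infty$.

### A. The case of an arbitrary sojourn time distribution

We seek a lower bound on $P_t(N)$ for any $N\ge1$ and $t>0$. The external input is Feige's inequality. For independent nonnegative variables $X_1,\dots,X_N$ with common mean $\bar x>0$,

$$\Pr\left(\sum_{i=1}^NX_i<(N+1)\bar x\right)\ge q_N\equiv\left(\frac N{N+1}\right)^N>\frac1e.\tag{6}$$

Feige [12] proved this with $1/13$ in place of $q_N$, and the sharp constant was established recently [13]. The argument below works with either constant.

Put $n=N+1$. If $t/n\ge\langle\tau\rangle$, Eq. (6) gives $P_t(N)\ge q_N\ge q_NB_t(n)$. If $t/n\le\tau_0$, then $B_t(n)=\Pr(t_n=t)\le P_t(N)$. It remains to treat $\tau_0<t/n<\langle\tau\rangle$.

The idea is to use the saddle point for $n$ renewals rather than $N$. Choose $s$ with $nm(s)=t$ and set

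$$X=s\tau_n,\qquad V=s(t-t_N),\qquad W=X-V,\qquad \bar x=E_sX.$$

The variables $X$ and $V$ are independent, and Eq. (4) gives

$$P_t(N)\ge B_t(n)\,E_s[e^W;V>0].\tag{7}$$

The event $\{V>0\}$ is the disjoint union of $\{W<0\}$ and $\mathcal C=\{0<V\le X\}$. Write $q=\Pr_s(V>0)$ and $p=\Pr_s(\mathcal C)$. Equation (6), applied to the tilted law, gives $q\ge q_N$. Since $W$ is centered and nondegenerate, we can define

$$D=E_s[W;W\ge0]=-E_s[W;W<0]>0,\qquad \rho=\frac{E_s[W;\mathcal C]}{D}\in[0,1].$$

The weight $w=\mathbf 1_{\mathcal C}+\rho\,\mathbf 1_{W<0}$ satisfies $0\le w\le\mathbf 1_{V>0}$ and $E_s[wW]=0$. Using $e^W\ge1+W$, we get

$$E_s[e^W;V>0]\ge E_sw=p+\rho(q-p).\tag{8}$$

We now show that $p$ and $\rho$ cannot both be small. The variable $W$ is a sum of $n$ exchangeable copies of $X-\bar x$, so $D=nE_s[X-\bar x;W\ge0]$. The event $\{W\ge0\}$ is the disjoint union of $\mathcal C$ and $\{V\le0\}$. The second part contributes zero, by independence. Substituting $X=W+V$ on $\mathcal C$ gives

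$$\frac Dn=\rho D+E_s[V-\bar x;\mathcal C].\tag{9}$$

Conditionally on $V=v>0$, the probability of $\mathcal C$ is nonincreasing in $v$, while $v-\bar x$ is increasing. Chebyshev's association inequality, applied to the law of $V$ given $V>0$, yields

$$E_s[V-\bar x;\mathcal C]\le\frac pq\,E_s[V-\bar x;V>0]=-\frac pq\,E_s[W;V>0]=\frac pq(1-\rho)D.\tag{10}$$

The middle equality again uses independence. Equations (9) and (10) give $q/n\le\rho q+(1-\rho)p$, which is exactly the right side of Eq. (8).

This proves our main result. **For every sojourn time distribution, every $N\ge1$ and every $t>0$,**

$$\boxed{\ \frac{N^N}{(N+1)^{N+1}}\,B_t(N+1)\le P_t(N)\le B_t(N).\ }\tag{11}$$

Together with Eq. (5), it gives

$$\frac{1-e^{-I(t/N)}}{e(N+1)}\,B_t(N+1)\le Q_t(N)\le B_t(N).\tag{12}$$

The constant in Eq. (11) is optimal for each $N$. Take $t=1$, and let $\tau=\epsilon$ with probability $r<1/2$ and $\tau=1+\epsilon$ otherwise. For small $\epsilon$ we have $P_1(N)=r^N$, while as $\epsilon\to0$

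$$B_1(N+1)\to\frac{(N+1)^{N+1}}{N^N}\,r^N(1-r).$$

Letting $r\to0$ saturates the lower bound. For $0<\theta<1$ the same example has $B_1(N+\theta)$ of order $r^{N+\theta-1}\gg r^N$. The shift by one full renewal therefore cannot be reduced, whatever distribution-free constant is used.

To measure the gap in Eq. (12), take $\tau_0=0$ and put $\Lambda(s)=-\ln\widehat\phi(s)$. Since $E_se^{s\tau}=e^\Lambda$, Jensen's inequality gives $sm(s)\le\Lambda$. Inserting $x=m(s)/2$ in $F(x)\le e^{sx-\Lambda}$ then gives

$$sm(s)\le\Lambda(s)\le2\left|\ln F\big(m(s)/2\big)\right|.\tag{13}$$

At the saddle point for $N+1$ renewals, $B_t(N+1)\ge e^{-\Lambda}B_t(N)$. Thus, as $N/t\to\infty$,

$$0\le\ln\frac{B_t(N)}{Q_t(N)}\le\ln[e(N+1)]+2\left|\ln F\!\left(\frac t{2N+2}\right)\right|+o(1).\tag{14}$$

If $F$ is bounded below by a power of $\tau$ near zero, $\ln Q_t(N)$ is therefore determined up to $O(\ln N)$ at fixed $t$. This holds even for discrete or singular distributions.

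### B. The case of monotone $\phi(\tau)$

From now on $t$ is fixed and $N\to\infty$, so the saddle point $s$ tends to infinity. We write $f\asymp g$ if $f/g$ lies between two positive constants. The constants $c,C,\kappa>0$ do not depend on $N$. Assume that on some interval $(0,\delta)$ there is a density, and that

$$\phi\asymp g\ \text{ for some positive monotone } g,\qquad \lim_{\tau\to0}\sqrt\tau\,\ln F(\tau)=0.\tag{15}$$

No smoothness or regular variation is required, and the law beyond $\delta$ is arbitrary. We will show that

$$\boxed{\ Q_t(N)\sim\frac{e^{st}\,\widehat\phi(s)^N}{s\,\sigma(s)\sqrt{2\pi N}},\qquad Nm(s)=t.\ }\tag{16}$$

As in the work of Bahadur and Rao and of Stone [14], the task is to prove a local limit theorem. The difficulty here is that the tilted law changes with $N$ and need not converge after rescaling.

*A local limit estimate.* Let $Y=s\tau$ under $\Pr_s$. Denote its variance by $v$, put $b^2=Nv$, and let $\psi$ be the characteristic function of $Y-E_sY$. Suppose there are $\eta>0$ and $R\ge\ell\ge1$, possibly depending on $N$, such that

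$$\begin{gathered}E_s|Y-E_sY|^3\le Rv,\qquad|\psi(u)|\le e^{-\eta\min(\ell^2u^2,1)}\ \text{ for all real }u,\\ \Omega\equiv\eta N\ell^2/R^2\to\infty,\qquad Re^{-\eta N/3}\to0.\end{gathered}\tag{17}$$

For $\ell=1$ the last condition follows from $\Omega\to\infty$. Let $Z$ be a sum of $n$ independent copies of $Y-E_sY$, with $n=N$ or $N-1$. Let $f$ be continuous and integrable, with Fourier transform $|\tilde f(u)|\le C/(1+u^2)$. We claim that

$$\sqrt{2\pi}\,b\,E_sf(Z+z_0)\to\int f(x)\,dx\qquad\text{whenever }z_0=o(b).\tag{18}$$

Start from $E_sf(Z+z_0)=(2\pi)^{-1}\int\tilde f(u)e^{iuz_0}\psi(u)^ndu$. Expanding the bound on $\psi$ at $u=0$ gives $v\ge2\eta\ell^2$, so $b/R\to\infty$. Lyapunov's inequality gives $v\le R^2$, and Taylor's formula gives

$$|\psi(u)-1+vu^2/2|\le Rv|u|^3/6.$$

Hence $|\psi(u)|\le e^{-vu^2/3}$ for $|u|\le1/R$, and $\psi(x/b)^n\to e^{-x^2/2}$. By dominated convergence, the range $|u|\le1/R$ produces the right side of Eq. (18).

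For the remaining range we use Wiener's positivity argument. Let $k=\lfloor n/4\rfloor$ and $\Delta(u)=\max(1-R|u|,0)$. The function $|\psi|^{2k}$ is a characteristic function, and $\Delta$ has a nonnegative Fourier transform. Therefore, for every $u_1$,

$$\int|\psi(u)|^{2k}\Delta(u-u_1)\,du\le\int|\psi(u)|^{2k}\Delta(u)\,du\le\frac Cb.\tag{19}$$

So the integral of $|\psi|^{2k}$ over any interval of length $1/R$ is at most $2C/b$. On $j/R\le|u|\le(j+1)/R$, with $j\ge1$, the remaining factors obey

$$|\psi|^{n-2k}\le e^{-\Omega j^2/3}+e^{-\eta N/3},\qquad|\tilde f|\le\frac C{1+j^2/R^2}.$$

Summing over $j$ bounds the contribution of $|u|>1/R$ by

$$\frac Cb\Big(\sum_{j\ge1}e^{-\Omega j^2/3}+Re^{-\eta N/3}\Big)=o(1/b).$$

This proves Eq. (18). It extends to $f(x)=e^x\mathbf 1_{x\le0}$, by replacing the jump with steep linear ramps from above and below. Equations (4) and (5) then give Eq. (16), since $b=s\sigma\sqrt N$.

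It remains to verify Eq. (17). Suppose the law of $Y$ is at least $\kappa$ times a mixture of uniform laws on intervals of random length $L$. The elementary bound $|\sin(x/2)/(x/2)|\le1-\min(x^2,1)/25$ gives

$$|\psi(u)|\le1-\frac\kappa{25}\,E\min(L^2u^2,1).\tag{20}$$

*Nondecreasing $g$.* Let $j\ge0$ be an integer with $j+2\le s\delta$. The density of $Y$ at any point of $[j+1,j+2)$ is at least $c$ times its value at any point of $[j,j+1)$. It is therefore at least $c\Pr_s(j\le Y<j+1)$. Since $E_sY=st/N=o(s)$, we have $\Pr_s(Y<s\delta-2)\to1$. Thus Eq. (20) holds with $L=1$ and constant $\kappa$. We may take $\ell=1$ and a constant $\eta$, and $v\ge2\eta$.

For the third moment, use $E_sY\le\Lambda$ and $E_se^Y=e^\Lambda$, where $\Lambda\to\infty$. Splitting at $Y=2\Lambda$ gives, for large $N$,

$$E_s|Y-E_sY|^3\le2\Lambda v+(2\Lambda)^3e^{-\Lambda}\le3\Lambda v.$$

So $R=3\Lambda$ is admissible. Equations (13) and (15) give $\Lambda\le2|\ln F(t/2N)|=o(\sqrt N)$, and hence $\Omega\to\infty$.

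*Nonincreasing $g$.* Let $\varrho(y)$ be the probability density proportional to $e^{-y}g(y/s)$ on $(0,s\delta)$. The region $\tau\ge\delta$ is exponentially negligible compared with $\delta/4<\tau<\delta/2$. Hence the law of $Y$ is at least $\kappa\varrho$, and its first three moments are at most $C$ times those of $\varrho$.

Put $w=\int\min(y^2,1)\varrho(y)\,dy$. Monotonicity gives $\varrho(1)\le3w$, and $\varrho(y)\le e^{1-y}\varrho(1)$ for $y\ge1$. Consequently $E_sY^2+E_sY^3\le Cw$.

A nonincreasing density is a mixture of uniform laws on intervals $(0,L)$ [15], and here $E\min(L^2,1)\ge w$. Equation (20) allows $\ell=1$ and $\eta=\kappa w/25$. Since $v\ge2\eta$, we can take $R$ constant.

Finally, $\phi$ is bounded below near zero, so $E_sY^2\ge c/s$. Using $NE_sY=st$ and $(E_sY)^2\le E_sY^2$, we find

$$CNw\ge NE_sY^2\ge st\sqrt{E_sY^2}\ge c\,t\sqrt s\to\infty.$$

Again $\Omega\to\infty$, which completes the proof of Eq. (16). In both cases we also have $E_sY=o(b)$, a fact used in Sec. III.

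### C. The case of a power-series expansion, with or without a cutoff

Let $\alpha>-1$, $C_\alpha>0$ and

$$\phi(\tau)=C_\alpha\tau^\alpha+\sum_{j=1}^JC_{\alpha+\gamma_j}\tau^{\alpha+\gamma_j}+o(\tau^{\alpha+1}),\qquad0<\gamma_1<\dots<\gamma_J\le1.\tag{21}$$

Condition (15) holds with $g=\tau^\alpha$. Keep $a$ and $A$ as in Eq. (1), and put $u=1/s$. Watson's lemma gives $\widehat\phi(s)=Au^a[U(u)+o(u)]$, where

$$U(u)=1+\sum_jc_ju^{\gamma_j},\qquad c_j=C_{\alpha+\gamma_j}\Gamma(a+\gamma_j)/A.$$

It also gives $sm(s)\to a$ and $s^2\sigma^2(s)\to a$. So the saddle point satisfies $u\sim u_0\equiv t/(aN)$, and $b^2\sim aN$.

On $u_0/2\le u\le2u_0$, dropping the remainder $o(u)$ changes $N\ln\widehat\phi$ by $o(1)$. Therefore $B_t(N)\sim(Ae^au_0^a)^Ne^{N\Phi(u_0)}$, with

$$\Phi(u_0)=\min_{u_0/2\le u\le2u_0}\left[a\left(\frac{u_0}u-1-\ln\frac{u_0}u\right)+\ln U(u)\right].\tag{22}$$

For small $u_0$ the minimizer is the unique solution of

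$$u_0=uH(u),\qquad H(u)=1+\frac{uU'(u)}{aU(u)}.$$

Moreover, $u_0\Phi'(u_0)=a(u_0/u-1)$ and $\Phi(0^+)=0$.

In the variables $y=\ln u$ and $y_0=\ln u_0$, the equation reads $y=y_0-\ln H(e^y)$. The function $\ln H(e^y)$ is analytic and $O(u_0^{\gamma_1})$ in the disk $|y-y_0|\le1$. Lagrange's reversion formula [16] thus gives the geometrically convergent series

$$e^{-y}=e^{-y_0}+\sum_{k\ge1}\frac1{k!}\left(-\frac d{dy_0}\right)^{k-1}\left[e^{-y_0}\ln^kH(e^{y_0})\right].$$

On a term $e^{(\gamma-1)y_0}$, each operator $-d/dy_0$ produces a factor $1-\gamma$. Summing over $k$ and integrating the equation for $\Phi'$ gives $\Phi=\sum_{\gamma\le1}d_\gamma u_0^\gamma+o(u_0)$, where

$$d_\gamma=\frac a\gamma\,[u^\gamma]\,\frac{H(u)^{1-\gamma}-1}{1-\gamma}.\tag{23}$$

Here $[u^\gamma]$ extracts a coefficient, and the last fraction means $\ln H$ when $\gamma=1$. The exponent $\gamma$ runs over the finitely many sums of the $\gamma_j$, repetitions allowed, that do not exceed one. Equation (16) and Stirling's formula now give

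$$\boxed{\ Q_t(N)\sim\frac{(At^a)^N}{\Gamma(aN+1)}\exp\left[N\sum_{0<\gamma\le1}d_\gamma\left(\frac t{aN}\right)^\gamma\right].\ }\tag{24}$$

The first coefficient is $d_{\gamma_1}=c_1$. Equation (1) is thus exact when $J=1$ and $\gamma_1>1/2$, which includes the analytic case of Ref. [3]. Otherwise further terms generally survive. For example, if $\gamma_1\le1/2$ and $\gamma_2=2\gamma_1$, then

$$d_{2\gamma_1}=c_2-\frac{c_1^2}2\left(1+\frac{\gamma_1^2}a\right).\tag{25}$$

For $\gamma_1<1/2$ this term contributes of order $N^{1-2\gamma_1}$ to the exponent. Unless it vanishes, the ratio of the two sides of Eq. (1) tends to zero or infinity.

As an example, take the Mittag-Leffler law $\widehat\phi(s)=1/(1+s^\lambda)$, $0<\lambda<1$, which is the test case of Refs. [4,6]. Here $a=\lambda$, $A=1$, and $U=H=1/(1+u^\lambda)$ to the required order. Hence

$$d_{k\lambda}=\frac{(-1)^k}{k\,k!}\prod_{i=2}^k(i-k\lambda).\tag{26}$$

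For $\lambda=1/2$, Eq. (24) becomes

$$Q_t(N)\sim\frac{t^{N/2}}{\Gamma(N/2+1)}\,e^{-\sqrt{2Nt}+t/2},$$

whereas Eq. (1) lacks the factor $e^{t/2}$.

This can be checked independently. Taking Laplace transforms verifies the exact formula

$$Q_t(N)=\int_0^\infty\frac{x^Ne^{-x}}{N!}\,\frac{e^{-x^2/4t}}{\sqrt{\pi t}}\,dx.$$

Without $e^{-x}$ the integral equals $t^{N/2}/\Gamma(N/2+1)$, and the integrand is asymptotically Gaussian with mean $\sqrt{2Nt}$ and variance $t$. Laplace's method shows that $e^{-x}$ contributes the factor $e^{-\sqrt{2Nt}+t/2}$, as predicted.

A cutoff $\tau_0>0$ reduces to the case above. Both $P_t(N)$ and $B_t(N)$ equal those of the variables $\tau_i-\tau_0$ at time $t-N\tau_0$, and Eq. (5) still applies. Suppose that $\tau-\tau_0$ satisfies Eq. (15) or (21), and let $N\to\infty$ with $t-N\tau_0>0$ fixed. Then Eq. (16) holds unchanged in the first case, and Eq. (24) holds with $t$ replaced by $t-N\tau_0$ in the second.

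### D. Non-analytic $\phi(\tau)$ and the limit of the saddle point formula

Consider first the smooth family

$$\phi(\tau)\asymp\tau^\nu e^{-\mu/\tau^\beta},\qquad\mu,\beta>0,\quad\nu\in\mathbb R,\tag{27}$$

which contains the essential singularities and one-sided Lévy laws of Ref. [4]. As expected from the log-concave theory [8], Eq. (16) holds for every $\beta$.

To see this, put $\tau_*=(\mu\beta/s)^{1/(1+\beta)}$, $\ell^2=s\tau_*$ and $\tau/\tau_*=x=1+z/\ell$, so that $Y=\ell^2+\ell z$. On $\tau<\delta$ the tilted density of $z$ is comparable to $x^\nu e^{-\ell^2\chi(x)}$, where

$$\chi(x)=x-1+(x^{-\beta}-1)/\beta.$$

This function is convex with a nondegenerate minimum at $x=1$, and $x^\nu\le Ce^{\chi(x)}$. So the density of $z$ is at least $c$ on $[0,1]$ and at most $Ce^{-c|z|}$ throughout this region, while $\tau\ge\delta$ is negligible. Equation (17) follows from Eq. (20), with constant $\eta$ and $R=C\ell$. The saddle point equation gives $\tau_*\sim t/N$, so $\ell\asymp N^{\beta/2}$.

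Monotonicity alone is not enough once $\beta\ge1/2$. Fix $\mu>0$ and $1/2\le\beta<1$, take $t=1$, and consider the nondecreasing staircase

$$\phi(\tau)=c\sum_{j\ge1}e^{-\mu2^{\beta j}}\,\Theta(\tau-2^{-j}),\qquad0<\tau<1,\tag{28}$$

where $\Theta$ is the step function and $c$ normalizes. It satisfies $\limsup_{\tau\to0}\tau^\beta|\ln F(\tau)|\le4^\beta\mu$.

Put $\epsilon=2^{-k}$, $h=s\epsilon$ and $h_0=\mu(1-2^{-\beta})\epsilon^{-\beta}$, and let $k\to\infty$. The step at $x\epsilon$ has tilted weight proportional to $\exp[-\mu(x\epsilon)^{-\beta}-hx]$. At $h=h_0$ this exponent is strictly concave in $x$ and takes equal values at $x=1$ and $x=2$.

For $|h-h_0|\le1$, the other steps and the truncation at $\tau=1$ therefore change the law of $Y$ in total variation, and its first two moments, by only $O(e^{-c\epsilon^{-\beta}})$. Up to this error,

$$Y=\xi+h(1+\zeta).$$

Here $\xi$ is a unit exponential variable, and $\zeta$ is an independent Bernoulli variable whose parameter obeys $p/(1-p)=e^{h_0-h}$.

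Choose an integer or half-integer $r$ within distance one of $2/(3\epsilon h_0)$, and take $N=\lfloor rh_0\rfloor\sim2/(3\epsilon)$. In the range above, $m(s)=\epsilon[1+p+o(1)]$. Since $m$ is monotone, the saddle point has $p\to1/2$ and $h-h_0\to0$. Consequently

$$h\asymp N^\beta,\qquad r\asymp N^{1-\beta},\qquad hr-N=o(\sqrt N),\qquad b^2\sim Nh^2/4.$$

Now $W=\sum_j\xi_j-hK$, where $K=1/\epsilon-N-\sum_j\zeta_j$ is an integer with mean $N/h+o(1)=r+o(1)$. Direct integration gives

$$E_s[e^W\mathbf 1_{W\le0}\mid K]=G_N(hK),\qquad G_N(y)=y^Ne^{-y}\Theta(y)/N!.$$

Let $\mathcal R_N$ be the ratio of $Q_1(N)$ to the right side of Eq. (16). The de Moivre–Laplace theorem yields

$$\mathcal R_N=\sum_{i\in\mathbb Z}\omega_i\,h\,G_N(hi)+o(1),\tag{29}$$

where $0\le\omega_i\le1+o(1)$ uniformly, and $\omega_i\to1$ for bounded $i-r$. Equation (29) is a Riemann sum of mesh $h\asymp N^\beta$ for a probability density of width $\sqrt N$. This explains the threshold $\beta=1/2$.

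For $\beta=1/2$, let $\lambda=\lim h/\sqrt N>0$ and take integer $r$. Fatou's lemma and Poisson summation give

$$\liminf\mathcal R_N\ge\frac\lambda{\sqrt{2\pi}}\sum_{l\in\mathbb Z}e^{-\lambda^2l^2/2}=\sum_{l\in\mathbb Z}e^{-2\pi^2l^2/\lambda^2}>1.$$

Since $\mu$ is arbitrary, **the second condition in Eq. (15) cannot be weakened to $\limsup\sqrt\tau\,|\ln F(\tau)|\le\varepsilon$, for any $\varepsilon>0$.**

For $1/2<\beta<1$ the failure is unbounded in both directions. With integer $r$, the term $i=r$ alone is asymptotic to $h/\sqrt{2\pi N}\to\infty$. With half-integer $r$, every point $hi$ lies at least $h/3$ from the mode $N$ of $G_N$. Unimodality and Chebyshev's inequality then give

$$\sum_ihG_N(hi)\le6\int_{|y-N|\ge h/6}G_N(y)\,dy=O(N/h^2)\to0.$$

Thus $\liminf\mathcal R_N=0$ and $\limsup\mathcal R_N=\infty$, while the bounds (12) remain valid.

## III. Equilibrium Renewal Process

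In equilibrium $\langle\tau\rangle<\infty$, and the first renewal occurs after an independent delay $\tau'$ with distribution function [15]

$$F_1(x)=\frac1{\langle\tau\rangle}\int_0^x[1-F(y)]\,dy.$$

Conditioning on this delay, with $Q_t=P_t=0$ for $t<0$, gives $Q_t^{\rm eq}(N+1)=\langle Q_{t-\tau'}(N)\rangle$. Equation (5) and the monotonicity of $I$ then imply

$$\left(1-e^{-I(t/N)}\right)\langle F_1(t-t_N)\rangle\le Q_t^{\rm eq}(N+1)\le\langle F_1(t-t_N)\rangle.\tag{30}$$

### A. The case of an arbitrary sojourn time distribution

Put $t'=t(N+1)/(N+2)$. Then

$$F_1(t-t')\,P_{t'}(N)\le\langle F_1(t-t_N)\rangle\le P_t(N).$$

Also, $B_{t'}(N+1)=e^{-(N+1)I(t/(N+2))}\ge B_t(N+2)$. Equations (11) and (30) give, for all $N\ge1$ and $t>0$,

$$\frac{1-e^{-I(t/N)}}{e(N+1)}\,F_1\!\left(\frac t{N+2}\right)B_t(N+2)\le Q_t^{\rm eq}(N+1)\le B_t(N).\tag{31}$$

The form of $F_1$ was not used. The same bounds therefore hold for a process of any finite age, with the corresponding $F_1$, even when $\langle\tau\rangle=\infty$.

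### B. The case of monotone or non-analytic $\phi(\tau)$

Assume Eq. (15) or (27), and let $s$ solve $Nm(s)=t$. By Eq. (4),

$$\langle F_1(t-t_N)\rangle=B_t(N)\,E_s[e^WF_1(-W/s)].$$

For any $M>0$ and $y\ge0$,

$$[1-F(M/s)]\min(y,M)\le s\langle\tau\rangle F_1(y/s)\le y.$$

Apply Eq. (18) to $|x|e^x\mathbf 1_{x\le0}$ and to $\min(|x|,M)e^x\mathbf 1_{x\le0}$, and then let $M\to\infty$. Both integrals are then equal to one, so

$$Q_t^{\rm eq}(N+1)\sim\frac{Q_t(N)}{s\langle\tau\rangle}.\tag{32}$$

The same proof covers a cutoff, with $t-N\tau_0$ fixed.

To compare equal numbers of renewals when $\tau_0=0$, repeat the calculation with $N-1$ sojourn times and the same $s$. The change of measure now gives $B_t(N)/\widehat\phi(s)$, and Eq. (18) is needed with $z_0=-E_sY$. We have $E_sY=o(b)$ under Eq. (15), and also under Eq. (27) if $\beta<1$. In these cases

$$\frac{Q_t^{\rm eq}(N)}{Q_t(N)}\sim\frac1{\langle\tau\rangle\,s\,\widehat\phi(s)}.\tag{33}$$

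For $\phi\sim C_\alpha\tau^\alpha$ the right side is asymptotic to $(aN/t)^\alpha/(A\langle\tau\rangle)$. This proves the ratio proposed in Ref. [4], with no condition on the subleading terms of $\phi$. Multiplying it by Eq. (24) gives the complete equilibrium asymptotics for a power series.

## IV. Conclusion and discussion

The Laplace transform on the real axis controls the tail of the number of renewals for every sojourn time distribution. According to Eq. (11), the Chernoff bound errs by at most one renewal and a factor $e(N+1)$, and its lower bound is optimal in both the shift and the constant. Equation (31) extends this control to equilibrium and aged processes.

The exact prefactor requires information on the shape of $\phi$. Monotonicity suffices as long as $|\ln F(\tau)|=o(\tau^{-1/2})$. At and beyond this threshold, $Q_t(N)$ can resolve individual steps of a monotone density, and the saddle point formula can fail. For power series, every combination of exponents up to one must be kept, as in Eq. (24). Positional tails computed from Eq. (1) inherit its missing terms and should be reconsidered when $\gamma_1\le1/2$.

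We have not estimated the rate of convergence in Eq. (16). The proof of Eq. (11) uses both the independence and the exchangeability of the sojourn times, so its extension to correlated sojourn times or quenched disorder remains open.

## References

[1] P. Chaudhuri, L. Berthier, and W. Kob, Phys. Rev. Lett. **99**, 060604 (2007).

[2] B. Wang, S. M. Anthony, S. C. Bae, and S. Granick, Proc. Natl. Acad. Sci. USA **106**, 15160 (2009).

[3] E. Barkai and S. Burov, Phys. Rev. Lett. **124**, 060603 (2020).

[4] W. Wang and S. Burov, arXiv:2409.19966; Chaos **36**, 043133 (2026). Our Eq. (1) is Eq. (14) of the 2024 preprint, to which our comparisons refer.

[5] O. Hamdi, S. Burov, and E. Barkai, *From continuous-time random walks to Laplace tails*, arXiv:2606.24451.

[6] C. Zhou, Y. Cheng, Y. Li, J. Xu, and W. Wang, *Far tails of the positional distribution in random walk: a saddle-point approach*, arXiv:2610.38492.

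[7] N. C. Jain and W. E. Pruitt, Ann. Probab. **15**, 75 (1987).

[8] H. E. Daniels, Ann. Math. Statist. **25**, 631 (1954); J. L. Jensen, Adv. Appl. Probab. **20**, 622 (1988); J. L. Jensen, *Saddlepoint Approximations* (Oxford University Press, 1995).

[9] L. V. Rozovsky, J. Math. Sci. **204**, 155 (2015); **229**, 767 (2018).

[10] T. Theodosopoulos, arXiv:math/0501360; A. R. Zhang and Y. Zhou, arXiv:1810.09006.

[11] H. Finner, Ann. Probab. **20**, 1893 (1992).

[12] U. Feige, SIAM J. Comput. **35**, 964 (2006).

[13] W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, and Z. Zhou, arXiv:2607.23980, Theorem 1.1 with $\delta=1$; Z. Nie and J. Wei, arXiv:2607.24528.

[14] R. R. Bahadur and R. Ranga Rao, Ann. Math. Statist. **31**, 1015 (1960); C. Stone, Ann. Math. Statist. **36**, 546 (1965).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).

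[16] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), §7.32.
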